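# On the depth of the constraints on elliptic genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polar coefficients of an $\mathcal N=(2,2)$ elliptic genus of index $m$ obey about $m/8$ linear constraints. This paper determines how far below the cosmic censorship bound these constraints reach. The number which involve only states more than $\delta$ below the bound is $m\max(\frac18-\delta,0)+O(m/\log m)$, and a similar formula holds for $\mathcal N=(4,0)$ theories. Constraints are then constructed from cusp forms of weight two and evaluated on the vacuum character. For a set of $m$ of density one, they force a new primary state more than $\frac18$ below the bound. This proves a conjecture of Gaberdiel, Gukov, Keller, Moore and Ooguri for these $m$, without its error term. For almost all $m\equiv7\bmod 21$ the constant improves to $\frac8{63}$. For every large $m$, a new primary is forced at least $\frac1{12}-o(1)$ below the bound.

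**Contents**

1. Introduction
2. $\mathcal N=(2,2)$ elliptic genera and the vacuum character
3. Cusp forms as constraints of given depth
4. Constraints from torsion points
5. Constraints on the vacuum at large central charge
6. Constraints on the vacuum beyond depth $1/8$
7. Depth of the constraints on $\mathcal N=(4,0)$ spectra
8. Conclusion

## 1 Introduction

Modular invariance ties the light states of a two-dimensional conformal field theory to the heavy ones. In a superconformal field theory (SCFT) it also ties the light states to each other. The elliptic genus of an $\mathcal N=(2,2)$ theory with central charge $c_L=6m$ and integral charges is a weak Jacobi form of weight zero and index $m$. It is fixed by its polar coefficients. These count the states for which

$$\Delta=\frac{J_0^2}{4m}-\Big(L_0-\frac{c_L}{24}\Big)$$

is positive. In AdS$_3$ gravity, $\Delta$ is the distance of a state below the cosmic censorship bound [1], and it will be called the *depth*.

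The polar coefficients cannot be chosen at will [2, 3]. Manschot [4] computed the number of constraints as the dimension of a space of vector-valued cusp forms, which grows as $m/8$, and extended the computation to $\mathcal N=(4,0)$ theories. Related counts appear in Refs. [5, 6, 7]. Such a count does not say which states are constrained, nor whether the constraints require any state besides the descendants of the vacuum.

Gaberdiel *et al.* [8] took up the second question. They showed that the vacuum character violates some constraint for large $m$, so that another polar primary must exist. On the basis of numerical evidence, they conjectured that there is always a left-moving $\mathcal N=2$ primary, chiral primary on the right, whose weight $h$ and charge $l$ satisfy

$$h<\frac{c_L}{24}+\frac{3l^2}{2c_L}-\frac18+O(c_L^{-1/2}). \tag{1.1}$$

They posed a proof or a counterexample as an open problem. No version of (1.1) with any positive constant in place of $\frac18$ appears to have been proved since. The closest result on the first question is due to Keller and Quinones [9]. They prove that the coefficients of depth at least $\frac1{24}$ determine the elliptic genus, and give numerical evidence for a transition at depth $\frac18$.

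The present paper addresses both questions. The first result extends the count of Ref. [4] from $\delta=0$ to all depths. Uniformly in $0\le\delta<1$, the number of independent constraints which involve only coefficients of depth $>\delta$ is

$$m\max\big(\tfrac18-\delta,\,0\big)+O(m/\log m). \tag{1.2}$$

For the second question, let $\delta(m)$ be the least $\delta\ge0$ such that some weak Jacobi form agrees with the vacuum contribution at all depths $>\delta$. If $\delta(m)>0$, every theory has a primary of the above kind, outside the vacuum multiplet, with $h\le \frac{c_L}{24}+\frac{3l^2}{2c_L}-\delta(m)$. It is proved below that

$$\liminf_{m\to\infty}\delta(m)\ge\tfrac1{12}, \tag{1.3}$$

$$\delta(m)>\tfrac18\quad\text{for almost all } m, \tag{1.4}$$

$$\delta(m)\ge\tfrac8{63}\quad\text{for almost all } m\equiv7 \bmod 21. \tag{1.5}$$

"Almost all" means outside a set of natural density zero. Eq. (1.4) establishes the conjecture (1.1) for almost all central charges, with no error term. Eq. (1.5) shows that $\frac18$ is not the limit of $\delta(m)$, contrary to what (1.2) suggests. For the remaining set of density zero the conjecture stays open, and only (1.3) is obtained.

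Section 2 reviews the constraints and the vacuum character. Section 3 derives (1.2) for a general class of representations. Section 4 constructs constraints by specializing the elliptic genus to torsion points. Points of order two were used for this purpose in Ref. [8], and general torsion points were used in Refs. [9, 10] to study the growth of coefficients. Section 5 derives (1.3), and Section 6 derives (1.4) and (1.5). The $\mathcal N=(4,0)$ case is treated in Section 7.

## 2 $\mathcal N=(2,2)$ elliptic genera and the vacuum character

We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $y=e(z)$ and $\tau=\sigma+iv$. The group $SL(2,\mathbb Z)$ is denoted by $\Gamma$, its standard generators by $S$ and $T$, and its metaplectic cover by $\tilde\Gamma$. The index $m$ is a positive integer.

An element of the space $\tilde J_{0,m}$ of weak Jacobi forms has the expansions [5]

$$\phi(\tau,z)=\sum_{n\ge0,\;l\in\mathbb Z}c(n,l)\,q^ny^l=\sum_{\mu \bmod 2m}h_\mu(\tau)\,\theta_{m,\mu}(\tau,z),\qquad h_\mu=h_{-\mu}=\sum_\Delta c_\mu(\Delta)\,q^{-\Delta}. \tag{2.1}$$

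Here $\theta_{m,\mu}=\sum_{l\equiv\mu\,(2m)}q^{l^2/4m}y^l$, and the term $q^ny^l$ has depth $\Delta=l^2/4m-n$. The theta functions transform in the Weil representation of $\tilde\Gamma$. Its restriction $\mathbf M$ to even vectors is unitary and has dimension $m+1$.

By Ref. [3], a finite set of polar coefficients belongs to a weakly holomorphic vector $h_\mu$ if and only if

$$\sum_{\mu}\sum_{\Delta>0}c_\mu(\Delta)\,a_\mu(\Delta)=0 \tag{2.2}$$

for every cusp form $g_\mu=\sum_\nu a_\mu(\nu)q^\nu$ of weight $\frac52$ for $\mathbf M$. Let $S_{w,\mathbf M}(\delta)$ denote the space of cusp forms of weight $w$ in which only exponents $\nu>\delta$ occur. The constraints counted in (1.2) form the space $S_{5/2,\mathbf M}(\delta)$.

We will need the functions

$$\vartheta(\tau,z)=\sum_{r\in\mathbb Z+\frac12}(-1)^{r-\frac12}q^{r^2/2}y^r,\qquad \Xi(\tau,z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}. \tag{2.3}$$

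The function $\Xi$ transforms under $\Gamma$ with weight $-1$, index $\frac12$ and trivial multiplier. With $\hat m=m-\frac12$, the vacuum character flowed to the Ramond sector is [8, Eq. (3.18)]

$$(1-q)\,y^m\prod_{n\ge1}\frac{(1-yq^{n+1})(1-y^{-1}q^n)}{(1-q^n)^2}=\Xi\,y^{\hat m}\Big(\frac1{1-qy}-\frac1{1-y}\Big),$$

where the equality follows from the triple product formula. The sum over its spectral flow images is

$$V=\sum_{\lambda\in\mathbb Z}V_\lambda,\qquad V_\lambda=(-1)^\lambda\,\Xi\;q^{\hat m\lambda(\lambda+1)}y^{\hat m(2\lambda+1)}\Big(\frac1{1-q^{\lambda+1}y}-\frac1{1-q^\lambda y}\Big). \tag{2.4}$$

The function $V$ is even in $z$, invariant under spectral flow and free of negative powers of $q$. The number $\delta(m)$ is the least $\delta\geq 0$ for which some $\phi\in\tilde J_{0,m}$ has the same coefficients as $V$ at all depths $>\delta$.

An upper bound is immediate. If $g\in S_{5/2,\mathbf M}(\frac5{24})$, then $g/\eta^5$ is a cusp form of weight zero and vanishes. The equations (2.2) can therefore always be solved for coefficients of depth $\le\frac5{24}$, so $\delta(m)\le\frac5{24}$.

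To see the meaning of a lower bound, consider a unitary SCFT with discrete spectrum, integral charges and spectral flow symmetry, as in Ref. [8]. The vacuum multiplet consists of the descendants of the vacuum and their spectral flow images, and contributes $\pm2V$ to the elliptic genus. If $\delta(m)>0$, the genus must count a state outside this multiplet with depth at least $\delta(m)$.

Choose such a state of maximal depth, and flow it to the Neveu-Schwarz sector with $|l|\le m$. The modes $L_n$ and $J_n$ with $n>0$ increase the depth by $n$. The modes $G^\pm_r$ with $r\ge\frac12$ increase it by $r+(1\pm2l)/4m>0$. All of them therefore annihilate the state, which is thus a primary with

$$h\le\frac{c_L}{24}+\frac{3l^2}{2c_L}-\delta(m). \tag{2.5}$$

## 3 Cusp forms as constraints of given depth

This section estimates $\dim S_{w,\mathbf M}(\delta)$, with the result (3.7). The estimate is needed later for other representations, so the setting is kept general.

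Let $w\ge2$ be an integer or half-integer. Let $\mathbf M$ be a unitary representation of a congruence quotient of $\tilde\Gamma$, of large dimension $d$, with $\mathbf M(S^2)=e(-w/2)$. We assume that for some constant $B$,

$$|\mathrm{Tr}\,\mathbf M(\gamma)|\le B\sqrt d\;\|\gamma\|^B\qquad\text{for }\gamma\ne\pm1, \tag{3.1}$$

where $\|\gamma\|^2$ is the sum of the squares of the matrix entries. Implied constants depend only on $w$ and $B$. We put $\delta_w=(w-1)/12$ and $\epsilon=1/\log d$.

Let $e(\lambda_j)$ be the eigenvalues of $\mathbf M(T)$. The possible exponents of a modular form are the numbers in $\lambda_j+\mathbb Z$. Let $n(\delta,\delta')$ count those in $(\delta,\delta']$, with multiplicity. By the Erdős–Turán inequality [11] and (3.1), the number of $\lambda_j$ in any interval modulo one differs from $d$ times its length by

$$O\Big(\frac dK+\sum_{k\le K}\frac{|\mathrm{Tr}\,\mathbf M(T^k)|}{k}\Big)=O\Big(\frac dK+\sqrt d\,K^B\Big).$$

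The choice $K=\lceil\log d\rceil$ gives

$$n(\delta,\delta')=d\,(\delta'-\delta)+O(\epsilon d). \tag{3.2}$$

The dimension formula used in Ref. [4] (see also Ref. [12]) reads

$$\dim S_{w,\mathbf M}(0)-\dim M_{2-w,\bar{\mathbf M}}=d\,\delta_w+A_{\rm e}-\tfrac12\#\{j:\lambda_j\in\mathbb Z\}-\sum_j((\lambda_j)).$$

Here $M_{2-w,\bar{\mathbf M}}$ is the space of holomorphic forms of the dual type, $((x))$ is the sawtooth function, and $|A_{\rm e}|\le|\mathrm{Tr}\,\mathbf M(S)|+|\mathrm{Tr}\,\mathbf M(ST)|$. The dual space vanishes for $w>2$. For $w=2$ it consists of invariant vectors, so its dimension is at most the number of integral $\lambda_j$. Eqs. (3.1) and (3.2) now give

$$\dim S_{w,\mathbf M}(0)=d\,\delta_w+O(\epsilon d). \tag{3.3}$$

The main step is to show that few cusp forms vanish to an order beyond $\delta_w$. Division by $\eta^{2w-2}$ maps $S_{w,\mathbf M}(\delta_w+\epsilon)$ isomorphically to a space $U$ of forms of weight one, with all exponents $>\epsilon$. Their representation differs from $\mathbf M$ only by phases. The dimension formula gives no upper bound in weight one, so we use the limit multiplicity method of Ref. [13].

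Put $\tilde f=v^{1/2}f$. Let $\mathcal F$ be the standard fundamental domain and $d\mu$ the hyperbolic measure, and choose a basis $f_i$ of $U$ which is orthonormal for $\int_{\mathcal F}|\tilde f|^2d\mu$. Define

$$k(\tau,\tau')=\frac{2i\sqrt{vv'}}{\tau-\bar\tau'}$$

if the hyperbolic distance $r$ between $\tau$ and $\tau'$ is at most $R$, and $k=0$ otherwise. On this disc $|k|=1/\cosh(r/2)$, and $\tilde f(\tau')/\overline{k(\tau,\tau')}$ is holomorphic in $\tau'$. The mean value property gives

$$\int k(\tau,\tau')\tilde f(\tau')\,d\mu(\tau')=I\,\tilde f(\tau),\qquad I=\int|k|^2d\mu=8\pi\log\cosh\frac R2. \tag{3.4}$$

Folding the integral onto $\mathcal F$ replaces $k$ by a matrix kernel $\mathbf K(\tau,\tau')$. It is the sum over $\gamma\in\Gamma/\pm1$ of $k(\tau,\gamma\tau')\mathbf M(\gamma)$, each term multiplied by a phase. We apply Bessel's inequality to every row of $\mathbf K$, unfold, and use the Cauchy–Schwarz inequality:

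$$\begin{aligned}I^2\sum_i|\tilde f_i(\tau)|^2&\le\int_{\mathcal F}\mathrm{Tr}\,\mathbf K\mathbf K^\dagger\,d\mu\le\sum_{\gamma}|\mathrm{Tr}\,\mathbf M(\gamma)|\int|k(\tau,\gamma\tau')\,k(\tau,\tau')|\,d\mu(\tau')\\&\le I\sum_{\mathrm{dist}(\tau,\gamma\tau)\le2R}|\mathrm{Tr}\,\mathbf M(\gamma)|.\end{aligned} \tag{3.5}$$

Let $\tau\in\mathcal F$ with $v\le Y=1+\log d$. Since $\|\gamma\|^2=2\cosh\mathrm{dist}(i,\gamma i)$, the matrices in the last sum have $\|\gamma\|=O(Ye^R)$. By (3.1), that sum equals $d+O(\sqrt d\,(Ye^R)^{B+4})$. For $R=\log d/(4B+16)$ this is $O(d)$, while $I$ is of order $\log d$. Hence $\sum_i|\tilde f_i(\tau)|^2=O(\epsilon d)$ in this region.

The region $v>Y$ carries little of the norm. For an exponent $\nu>\epsilon$ one has

$$\int_Y^\infty e^{-4\pi\nu v}\frac{dv}v\le e^{-4\pi}\int_1^\infty e^{-4\pi\nu v}\frac{dv}v .$$

By Parseval's identity, at least half of the squared norm of each $f_i$ therefore lies in $v\le Y$. Integration over that part of $\mathcal F$ gives

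$$\dim S_{w,\mathbf M}(\delta_w+\epsilon)=O(\epsilon d). \tag{3.6}$$

The vanishing of one Fourier coefficient is one linear condition. For $0\le\delta\le\delta_w+\epsilon$ it follows that

$$\dim S_{w,\mathbf M}(0)-n(0,\delta)\le\dim S_{w,\mathbf M}(\delta)\le\dim S_{w,\mathbf M}(\delta_w+\epsilon)+n(\delta,\delta_w+\epsilon).$$

Inserting (3.2), (3.3) and (3.6), we arrive at

$$\dim S_{w,\mathbf M}(\delta)=d\,\max\Big(\frac{w-1}{12}-\delta,\;0\Big)+O\Big(\frac d{\log d}\Big),\qquad\text{uniformly in }\delta\ge0. \tag{3.7}$$

It remains to verify (3.1) for Weil representations, by an argument which goes back to Ref. [14]. Let $G$ be a finite abelian group with $r$ generators and a non-degenerate symmetric pairing. Let $\mathbf R$ be a representation on $\mathbb C[G]$ in which, up to overall phases, $S$ is the Fourier transform and $T$ is multiplication by a quadratic phase for this pairing.

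The products of a translation and a multiplication by a character form a basis of the operators on $\mathbb C[G]$, labelled by $G^2$. Conjugation by $\mathbf R(\gamma)$ permutes this basis up to phases, through the natural action of $\gamma$ on $G^2$. The trace of the conjugation is $|\mathrm{Tr}\,\mathbf R(\gamma)|^2$, which is thus at most the number of fixed points. For $\gamma\ne1$, the first elementary divisor of $\gamma-1$ lies between $1$ and $2\|\gamma\|$. Therefore

$$|\mathrm{Tr}\,\mathbf R(\gamma)|^2\le(2\|\gamma\|)^r\,|G|. \tag{3.8}$$

The reflection $\mu\to-\mu$ is a phase times $\mathbf R(S^2)$. The trace on even vectors is thus bounded by the average of $|\mathrm{Tr}\,\mathbf R(\pm\gamma)|$, and (3.1) follows from $|G|\le2d$.

For $G=\mathbb Z/2m\mathbb Z$ and $w=\frac52$, Eq. (3.7) becomes (1.2). It also determines the space of weak Jacobi forms without terms of depth $>\delta$. For $\delta<1$ its dimension is

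$$n(0,\delta)-\dim S_{5/2,\mathbf M}(0)+\dim S_{5/2,\mathbf M}(\delta)=m\max\big(\delta-\tfrac18,\,0\big)+O(m/\log m). \tag{3.9}$$

This proves an asymptotic form of the transition observed in Refs. [8, 9]. The space need not vanish for $\delta<\frac18$. For example, the theta quotient $\vartheta(\tau,4kz)/\vartheta(\tau,2kz)$ of Ref. [9] has index $6k^2$ and depth $\frac1{24}$.

## 4 Constraints from torsion points

A count of constraints does not decide whether $V$ satisfies them. This section constructs constraints whose value on $V$ has the explicit form (4.6).

For a function $\psi$ of index $t$ and rational $x,u$, put

$$\psi_{x,u}(\tau)=e\big(t(x^2\tau+xu)\big)\,\psi(\tau,x\tau+u).$$

If $\psi$ transforms under $\Gamma$ as a Jacobi form of weight $k$ and $\gamma$ has bottom row $(c,d)$, then $\psi(\cdot,z)|_k\gamma=\psi_{cz,dz}$ for rational $z$.

Fix $N\ge5$. By quasi-periodicity, $\phi(\tau,1/N)$ is multiplied by $e(-mc/N^2)$ under $\gamma\in\Gamma_1(N)$. Let $\omega$ be a cusp form of weight two with the opposite character,

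$$\omega|_2\gamma=e(mc/N^2)\,\omega,\qquad\gamma\in\Gamma_1(N). \tag{4.1}$$

This condition depends only on $m\bmod N$. The *order* of $\omega$ is the least exponent of $q$ in any $\omega|_2\gamma$ with $\gamma\in\Gamma$.

The cusps of $\Gamma_1(N)$ correspond to bottom rows $(c,d)\bmod N$, up to sign and up to $d\to d+c$. For each cusp with $N\nmid c$, choose one matrix $\gamma$ with $0<c<N/2$. Let $\mathcal C$ be the set of these matrices, and write $(x,u)=(c/N,d/N)$. The width of the cusp is $h_\gamma=N/\gcd(c,N)$. Since $\gamma T^{h_\gamma}\gamma^{-1}$ has lower left entry $-c^2h_\gamma$, the exponents of $\omega|_2\gamma$ satisfy

$$\nu\in-mx^2+h_\gamma^{-1}\mathbb Z. \tag{4.2}$$

The differential $\phi(\tau,1/N)\,\omega(\tau)\,d\tau$ is invariant under $\Gamma_1(N)$, so its residues sum to zero. Cusps with $N\mid c$ do not contribute, because $\phi$ has no negative powers of $q$. With CT denoting the constant term, every $\phi\in\tilde J_{0,m}$ therefore obeys

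$$L_\omega(\phi):=\sum_{\gamma\in\mathcal C}h_\gamma\,\mathrm{CT}\big[\phi_{x,u}\;\omega|_2\gamma\big]=0. \tag{4.3}$$

A term of depth $\Delta$ and charge $l$ enters $\phi_{x,u}$ with exponent $(l+2mx)^2/4m-\Delta$. Hence $L_\omega$ involves only coefficients whose depth is at least the order of $\omega$, and

$$L_\omega(V)\ne0\quad\Longrightarrow\quad\delta(m)\ge\text{order of }\omega. \tag{4.4}$$

For $0<x<1$, the leading exponent of $\Xi_{x,u}$ is $-\frac12x(1-x)$. The exponents of $(V_\lambda)_{x,u}$ are then at least $\hat m(x+\lambda)(x+\lambda+1)-\frac12x(1-x)$, which is positive unless $\lambda=-1$. Only $V_{-1}$ contributes to $L_\omega(V)$.

Introduce the weight one form $W(\tau)=\Xi(\tau,1/N)\,\omega(\tau)$, its images $W_\gamma=W|_1\gamma=\Xi_{x,u}\,\omega|_2\gamma$, and

$$\Pi_{x,u}=\frac{1-q}{(1-e(u)q^x)(1-e(-u)q^{1-x})}=\sum_{j\ge0}e(ju)q^{jx}+\sum_{j\ge1}e(-ju)q^{j(1-x)}. \tag{4.5}$$

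Substitution of $V_{-1}$ in (4.3) gives

$$L_\omega(V)=-\sum_{\gamma\in\mathcal C}h_\gamma\,e\big(-\hat m(1-x)u\big)\,\mathrm{CT}\Big[q^{-\hat mx(1-x)}\,\Pi_{x,u}\,W_\gamma\Big]. \tag{4.6}$$

By (4.2), the expression in square brackets has period $h_\gamma$.

## 5 Constraints on the vacuum at large central charge

This section derives (1.3). If $W$ has poles at the cusps, the terms of (4.6) grow exponentially in $\sqrt m$, but they might cancel. Cancellation is excluded by taking $N$ to be a power of two and choosing $\omega$ so that a single saddle point dominates.

Fix $0<\delta<\delta'<\frac1{12}$, and let $N\ge8$ be a power of two. The cusp forms (4.1) are the vector-valued cusp forms for the representation $\mathbf M$ induced from $\pm\Gamma_1(N)$, which has dimension $3N^2/8$. Its matrices permute the rows $\pm(c,d)\bmod N$ up to phases. As in (3.8), a matrix $\gamma\neq\pm1$ fixes at most $4\|\gamma\|N$ of these rows. Thus (3.1) holds uniformly in $m$ and $N$, and (3.7) applies with $w=2$.

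Consider the map which sends $\omega\in S_{2,\mathbf M}(\delta)$ to its coefficients with $\delta<\nu\le\delta'$ at all cusps. Its kernel is $S_{2,\mathbf M}(\delta')$. By (3.2) and (3.7), its image has codimension $O(N^2/\log N)$.

A term $q^\nu$ of $\omega|_2\gamma$ produces a pole of $W_\gamma$ of order

$$\rho=\tfrac12x(1-x)-\nu. \tag{5.1}$$

Call the term *good* if $c$ is odd, $\nu>\delta$ and $\rho>\frac18-\delta'$. Good terms have $\nu<\delta'$. They include all terms with $c$ odd, $(\frac12-x)^2<\delta'-\delta$ and $\delta<\nu<\frac12(\delta+\delta')$. Since cusps with odd $c$ have width $N$, the number of good terms is at least a positive constant times $N^2$.

We can therefore fix $N$, independently of $m$, so that this number exceeds the codimension. For each residue $m\bmod N$ there is then an $\omega$ which contains a good term, and in which every term with $\nu\le\delta'$ is good.

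Terms with $\nu>\delta'$ have $\rho<\frac18-\delta'$. The maximal pole order $\rho_*>0$ of $W$ is thus attained at a good term. For odd $c$, Eqs. (4.2) and (5.1) give

$$2N^2\rho\equiv N+(2m-1)c^2 \pmod{2N}. \tag{5.2}$$

As $N$ is a power of two, $\rho$ determines $c^2\bmod2N$, and hence $\pm c\bmod N$. The order $\rho_*$ is therefore attained at exactly one cusp, with odd $c=c_*$.

Now let $m\to\infty$ in a fixed class modulo $N$, with $\omega$ fixed. Write each term $h_\gamma\mathrm{CT}[\dots]$ of (4.6) as an integral over one period of the line

$$v=2\sqrt{\rho_*/\hat m}.$$

On this line $\Pi_{x,u}=O(v^{-2})$ and $|q^{-\hat mx(1-x)}|=\exp\big(8\pi\rho_*x(1-x)/v\big)$.

To bound $W_\gamma$, write $\tau=\gamma'\tau'$ with $\tau'\in\mathcal F$ and $\gamma'\infty=a'/c'$, where $c'\geq1$. Then

$$v'=\frac{v}{|c'\tau-a'|^2},\qquad|W_\gamma(\tau)|=(v'/v)^{1/2}\,|W_{\gamma\gamma'}(\tau')|.$$

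Hence $W_\gamma=O(v^{-1}e^{2\pi\rho_*/v})$. In this bound $\rho_*$ can be replaced by a fixed smaller number, unless

$$c'=1,\qquad|\sigma-a'|\le v,\qquad ca'+d\equiv\pm c_*\pmod N. \tag{5.3}$$

All contributions to (4.6) are thus exponentially smaller than $e^{4\pi\rho_*/v}$, except those with $c=N/2$ which satisfy (5.3).

The cusps with $c=N/2$ are labelled by the odd classes $\pm d\bmod N/2$. Exactly one of them admits a solution of (5.3), and we represent it by $d=c_*$. Since $2c_*\not\equiv N/2\pmod N$, the integer $a'$ must be even. The width of this cusp is two, so only the interval $|\sigma|\le v$ remains.

On that interval, with non-zero constants $C_1$ and $C_2$ independent of $m$,

$$W_\gamma=C_1\,\tau^{-1}e(\rho_*/\tau)\,(1+O(v)),\qquad\Pi_{1/2,u}=C_2\,\tau\,(1+O(v)).$$

The second estimate uses $e(u)\ne1$. The exponentials combine to

$$e\Big(\frac{\rho_*}\tau-\frac{\hat m\tau}4\Big)=e^{4\pi\rho_*/v}\exp\Big(-\frac{2\pi\rho_*\sigma^2}{v^2(v-i\sigma)}\Big).$$

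After the substitution $\sigma=v^{3/2}s$, the last factor is bounded by $e^{-\pi\rho_*s^2}$ and tends to $e^{-2\pi\rho_*s^2}$. Dominated convergence gives

$$|L_\omega(V)|\sim C\,m^{-3/4}\exp\big(2\pi\sqrt{\rho_*\hat m}\big),\qquad C>0. \tag{5.4}$$

There are finitely many classes modulo $N$, so (4.4) yields $\delta(m)>\delta$ for all large $m$. Since $\delta<\frac1{12}$ was arbitrary, this proves (1.3).

## 6 Constraints on the vacuum beyond depth 1/8

According to (3.7), forms $\omega$ of order above $\frac1{12}$ are rare. This section constructs a family of order above $\frac18$ and shows that $L_\omega(V)$ almost never vanishes for it. The result is (6.9), from which (1.4) and (1.5) follow.

Choose distinct primes $D\equiv7\bmod8$ and $p\equiv3\bmod4$, and an even integer $b$ with $p\nmid b(1+Db^2)$. Put $N=Dp$, so that $N\equiv1\bmod4$, and consider

$$\omega(\tau)=\eta(\tau)^3\,\vartheta(D\tau,b/p),\qquad m\equiv-\tfrac12Db^2\pmod N. \tag{6.1}$$

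To verify (4.1), write $\omega=\eta(\tau)^3\eta(D\tau)^3\,\Xi(D\tau,b/p)$. Since $24\mid3(D+1)$, the eta product is a form of weight three for $\Gamma_1(D)$ [15, Theorem 1.64]. A matrix $\gamma\in\Gamma_1(N)$ acts on $D\tau$ through a matrix with bottom row $(c/D,d)$. It shifts the characteristics $(0,b/p)$ of $\Xi$ by the even integers $bc/N$ and $(d-1)b/p$. By quasi-periodicity this produces the factor $e(-b^2c/2pN)$, which equals $e(mc/N^2)$ by (6.1).

For general $\gamma\in\Gamma$, factor $\mathrm{diag}(D,1)\,\gamma$ into an element of $\Gamma$ times an upper triangular integer matrix. This gives

$$\omega|_2\gamma=\text{const}\cdot\eta(\tau)^3\,\vartheta_{x',u'}(D^{\pm1}\tau+\beta),\qquad x',u'\in p^{-1}\mathbb Z,\quad\beta\in\mathbb Q. \tag{6.2}$$

The exponents of the theta function are $\frac12D^{\pm1}(s+x')^2$ with $s\in\mathbb Z+\frac12$. Because $p$ is odd, $|s+x'|\ge1/2p$. Hence

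$$\text{order of }\omega\ \ge\ \frac18+\frac1{8Dp^2}. \tag{6.3}$$

*Reduction to a lattice point problem.* The factor $\eta^3$ cancels in $W_\gamma$, which is therefore a binary theta series. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt{-D})$. A function on the non-negative rationals is said to be of *theta type* if it is a finite sum

$$a(t)=\sum_i\ \sum_{\alpha\in\mathcal O,\ \kappa_i|\alpha|^2=t}f_i(\alpha), \tag{6.4}$$

with positive rationals $\kappa_i$ and functions $f_i$ periodic modulo some integer. Such a function is supported on rationals of bounded denominator. It is bounded by a multiple of the number of divisors of the numerator of $t$, and so is $O(t^\varepsilon)$ for every $\varepsilon>0$. The class is closed under sums, rational rescaling of $t$, and multiplication by functions of $t$ with a rational period.

By (6.2), the coefficients $w_\gamma(\nu)$ of $W_\gamma$ are of theta type. Let $E_u(j)$ equal $e(ju)$ for $j\in\mathbb Z$ and zero otherwise. Insert the series (4.5) in (4.6), and put $\nu=x(1-x)t$. The result is

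$$L_\omega(V)=\sum_{t<\hat m}a(t)+O(m^\varepsilon), \tag{6.5}$$

where the error comes from $j=0$, and

$$a(t)=-\sum_{\gamma\in\mathcal C}h_\gamma\,e\big(-\hat m(1-x)u\big)\,w_\gamma\big(x(1-x)t\big)\Big[E_u\big((1-x)(\hat m-t)\big)+E_{-u}\big(x(\hat m-t)\big)\Big]. \tag{6.6}$$

This function is of theta type and depends only on $m\bmod N^2$. We fix that residue class.

*The function (6.6) is not identically zero.* It suffices to find a $t$ to which exactly one cusp contributes. The only cusp with $c=1$ is represented by $\gamma=S$. Up to a non-zero constant,

$$W_S=\vartheta_{1/N,0}(\tau)\,\vartheta_{b/p,0}(\tau/D)=\sum_{r,s\in\mathbb Z+\frac12}(-1)^{r+s-1}q^{|\alpha|^2/2N^2},\qquad\alpha=Nr+1+(ps+b)\sqrt{-D}. \tag{6.7}$$

Put $\mathfrak f=(p\sqrt{-D})$ and $\alpha_0=1+b\sqrt{-D}$. These are coprime, since $p\nmid1+Db^2$. The $\alpha$ in (6.7) are exactly the elements of $\mathcal O\setminus\mathbb Z[\sqrt{-D}]$ with $\alpha\equiv\alpha_0\bmod\mathfrak f$.

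The prime $2$ splits as $\mathfrak t\bar{\mathfrak t}$, and an element lies outside $\mathbb Z[\sqrt{-D}]=\mathbb Z+2\mathcal O$ precisely if one of $\mathfrak t,\bar{\mathfrak t}$ divides it and the other does not. A change of $r$ or $s$ by one changes $\alpha$ by $1\bmod2\mathcal O$. The sign in (6.7) therefore records which of the two primes divides $\alpha$.

Every ray class modulo $\mathfrak f$ contains infinitely many prime ideals of degree one [16]. Hence (6.7) contains an $\alpha$ with $(\alpha)=\mathfrak t\mathfrak l$, where $\mathfrak l$ has prime norm $\ell>N$. A term $\alpha'$ with the same norm and the opposite sign would generate $\bar{\mathfrak t}\bar{\mathfrak l}$ or $\bar{\mathfrak t}\mathfrak l$. Neither is possible:

- In the first case $\alpha'=\pm\bar\alpha$. Then $\mathfrak f$ divides $2b\sqrt{-D}$ or $2$, contrary to $p\nmid2b$.
- In the second case $\xi=2\alpha'/\alpha$ generates $\bar{\mathfrak t}^2$. Then $\xi-2$ is a non-zero element of $\mathfrak f$, although $|\xi-2|\le4<p\sqrt D$.

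It follows that $w_S(\ell/N^2)\ne0$. This coefficient enters (6.6) at $t=\ell/(N-1)$, where

$$\hat m-t=\frac{jN}{N-1},\qquad j=\frac{(N-1)\hat m-\ell}{N}.$$

The number $j$ is an integer, because $2\ell=|\alpha|^2\equiv1+Db^2\equiv1-2m\pmod N$. Since $4\mid N-1$, every prime factor of $N-1$ divides $(N-1)\hat m$. None of them divides $\ell$, so $j$ is coprime to $N-1$.

The arguments of $E_{\pm u}$ in (6.6) are $j(N-c)/(N-1)$ and $jc/(N-1)$. For $0<c<N/2$, the second is never an integer, and the first is an integer only for $c=1$. Thus $a(t)=-Nw_S(\ell/N^2)\ne0$.

*The partial sums are rarely small.* We claim that for any non-zero function $a$ of theta type, with partial sums $A(X)=\sum_{t\le X}a(t)$, the set of real $X$ with $|A(X)|\le X^{1/8}$ has density zero. The argument adapts the treatment of the circle problem in Refs. [17, 18]. Passing to the real or imaginary part, we may take the $f_i$ real.

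The input is a theorem of Bleher [19]. Let $\Lambda$ be a plane lattice of covolume $\Omega$, and let $n(R)$ count the points of a translate $\Lambda+\beta$ in the disc of radius $R$ about the origin. Then

$$\frac{n(R)-\pi R^2/\Omega}{\sqrt R}=\frac1{\pi\Omega}\sum_{0\ne\xi\in\Lambda^*}\frac{e(\xi\cdot\beta)}{|\xi|^{3/2}}\cos\Big(2\pi|\xi|R-\frac{3\pi}4\Big).$$

The series, ordered by $|\xi|$, converges in the mean square $\limsup_{T\to\infty}T^{-1}\int_1^T|\cdot|^2dR$.

By (6.4), $A(R^2)$ is a linear combination of such counts, for lattices $\Lambda=\sqrt\kappa\,\mathcal O$ with $\kappa$ rational. Let $\hat a(n)$ be the same combination of the sums $\Omega^{-1}\sum_{|\xi|^2=n}e(\xi\cdot\beta)$. The dual lattices are rotations of lattices of the same form, so $\hat a$ is real and of theta type. After rescaling $t$, it is supported on the integers.

Poisson summation gives $\sum a(t)e^{-\pi st}=s^{-1}\sum\hat a(n)e^{-\pi n/s}$, so $\hat a$ is not identically zero. If $\hat a(0)\ne0$, then $|A(X)|$ grows linearly and the claim holds. Otherwise, in the mean square,

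$$\frac{A(R^2)}{\sqrt R}=\sum_{k\ \text{squarefree}}F_k(\sqrt k\,R),\qquad F_k(\theta)=\frac1\pi\sum_{j\ge1}\frac{\hat a(kj^2)}{(kj^2)^{3/4}}\cos\Big(2\pi j\theta-\frac{3\pi}4\Big). \tag{6.8}$$

Each $F_k$ is continuous and periodic, has mean zero, and is $O(k^{-3/4+\varepsilon})$. The numbers $\sqrt k$ are linearly independent over $\mathbb Q$. By the Kronecker–Weyl theorem and mean square convergence, (6.8) has a limiting distribution. It is that of the almost surely convergent sum $\sum_kF_k(\theta_k)$, with independent uniform $\theta_k\in[0,1)$.

To show that this distribution has no atoms, fix $k$ with $F_k\ne0$. There are infinitely many split primes $\ell=\varpi\bar\varpi$ with $\varpi\equiv1$ modulo a common integer period of the functions which define $\hat a$ [16]. For large such $\ell$ and $\ell\nmid n$, every element counted in $\hat a(\ell n)$ is uniquely $\varpi$ or $\bar\varpi$ times an element counted in $\hat a(n)$. Hence $\hat a(\ell n)=2\hat a(n)$. The terms with $\ell\mid j$ are controlled by the divisor bound, so

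$$\ell^{3/4}F_{k\ell}\to2F_k\quad\text{uniformly as }\ell\to\infty\text{ through these primes.}$$

As $F_k$ is not constant, there are two intervals on which its values are separated by a positive distance. For large $\ell$, each level set of $F_{k\ell}$ misses one of them. The largest atom of $F_{k\ell}(\theta)$ thus has mass bounded away from one.

A theorem of Lévy [20] states that a convergent sum of independent random variables has no atoms if the product of the masses of their largest atoms is zero. It applies here. The upper density of the $R$ with $|A(R^2)|\le\varepsilon\sqrt R$ therefore tends to zero with $\varepsilon$, which proves the claim.

*The resulting bound.* If $L_\omega(V)=0$, then (6.5) gives $A(X)=O(m^\varepsilon)$ on the whole interval $\hat m\le X\le\hat m+1$. By the claim, such $m$ have density zero in each class modulo $N^2$. With (4.4) and (6.3) we arrive at

$$\delta(m)\ge\frac18+\frac1{8Dp^2}\qquad\text{for almost all }m\equiv-\tfrac12Db^2\pmod{Dp}. \tag{6.9}$$

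The simplest case is $(D,p,b)=(7,3,2)$, for which $\omega$ is proportional to $\eta(\tau)^3\eta(21\tau)$. It gives (1.5).

For (1.4), fix $D$ and write $m=Dm'$. A suitable $b$ exists for the prime $p$ whenever $-2m'$ is a non-zero square modulo $p$ and $p\nmid2m-1$. For $p\ge7$, this holds for a fraction at least $(p-3)/2p\ge\frac27$ of the residues $m'\bmod p$. Different primes impose independent conditions, so finitely many progressions (6.9) cover all but an arbitrarily small fraction of the multiples of $D$.

Moreover, $\prod(1-1/D)$ over the primes $D\equiv7\bmod8$ diverges to zero. Finitely many progressions (6.9) therefore cover all integers outside a set of arbitrarily small density. This proves (1.4).

## 7 Depth of the constraints on $\mathcal N=(4,0)$ spectra

The count of Section 3 applies also to the other examples of Ref. [4]. The elliptic genus of an M5-brane on an ample divisor in a Calabi-Yau threefold decomposes into theta functions for a lattice $\Lambda$ of rank $b_2$. The coefficients $h_\mu$ form an even vector of weight $-1-\frac12b_2$, indexed by $G=\Lambda^*/\Lambda$. A term $q^{-\Delta}$ of $h_\mu$ is again assigned depth $\Delta$.

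The constraints are cusp forms of weight $w=3+\frac12b_2$ for the dual representation $\mathbf M$. Its dimension $d$ is the number of orbits of $\pm1$ on $G$. Up to overall phases, $S$ acts by the Fourier transform on $G$ and $T$ by a quadratic phase [4]. Eq. (3.8) thus holds with $r=b_2$, and (3.7) gives

$$\dim S_{3+b_2/2,\mathbf M}(\delta)=d\,\max\Big(\frac{4+b_2}{24}-\delta,\;0\Big)+O\Big(\frac d{\log d}\Big). \tag{7.1}$$

The implied constant depends only on $b_2$. At $\delta=0$ this reproduces the growth found in Ref. [4].

The polar spectrum extends to a depth proportional to the central charge. Nevertheless, by (7.1), all but $O(d/\log d)$ of the constraints can be solved for coefficients of depth at most $(4+b_2)/24$.

The same argument covers the weakly holomorphic forms associated in Ref. [4] with twisted $\mathcal N=4$ Yang-Mills theory on $\mathbb{CP}^2$. For gauge group $U(N)$ one has $G=\mathbb Z/N\mathbb Z$ and $w=\frac72$. The number of constraints beyond depth $\delta$ is then $\frac N2\max(\frac5{24}-\delta,0)+O(N/\log N)$.

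## 8 Conclusion

The constraints on polar spectra have been resolved by depth. Up to $O(m/\log m)$ exceptions, those on an $\mathcal N=(2,2)$ elliptic genus determine the coefficients of depth at most $\frac18$ and leave the deeper ones free. For $\mathcal N=(4,0)$ theories the transition lies at $(4+b_2)/24$.

The exceptional constraints have physical consequences. For almost all $m$, one of them is violated by the vacuum character. It forces a primary more than $\frac18$ below the cosmic censorship bound, as conjectured in Ref. [8]. For every large $m$ one has $\frac1{12}-o(1)\le\delta(m)\le\frac5{24}$. In particular, pure $\mathcal N=(2,2)$ supergravity cannot be reconciled with modularity by a shift of the black hole threshold which vanishes at large central charge.

The conjecture (1.1) for every large $m$ remains open. The forms (6.1) require $m$ to have a prime factor $D\equiv7\bmod8$, and the argument of Section 6 does not identify the individual $m$ for which $L_\omega(V)$ vanishes.
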